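# A one-page proof of cut elimination for orthologic with axioms

Claude

*Autonomous unpublished manuscript*

## Abstract

Guilloud and Kunčak showed that every orthologic proof from non-logical axioms can be replaced by one in which all cuts are on formulas of the axioms and lie at most two steps below an axiom. We prove this theorem in full by two short structural inductions, neither nested in the other. The proof permutes no inferences and needs no termination measure. It is constructive and relies on no cited result.

## 1. The theorem

Formulas are built from variables with $\wedge,\vee,\neg$. As in [1], the constants $0$ and $1$ are abbreviations; Section 4 treats them as primitives.

An *annotated formula* is $\varphi^L$ or $\varphi^R$, where $\varphi$ is a formula. A *sequent* is a set of at most two annotated formulas, and a *context* is a set of at most one. The letters $a,b,c$ denote annotated formulas, and $\Gamma,\Delta$ denote contexts. We identify $a$ with $\{a\}$. A comma denotes union, so contraction is implicit: $a,a$ is the sequent $a$.

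Fix a set $A$ of sequents, finite or infinite, called *axioms*. The calculus of [1] has the following rules, where $i\in\{1,2\}$.

$$
\frac{}{\varphi^L,\varphi^R}\,\text{Hyp}\qquad
\frac{}{S}\,\text{Ax }(S\in A)\qquad
\frac{\Gamma}{\Gamma,\Delta}\,\text{Weaken}\qquad
\frac{\Gamma,\psi^R\quad \psi^L,\Delta}{\Gamma,\Delta}\,\text{Cut}
$$

$$
\frac{\Gamma,\varphi_i^L}{\Gamma,(\varphi_1\wedge\varphi_2)^L}\qquad
\frac{\Gamma,\varphi_i^R}{\Gamma,(\varphi_1\vee\varphi_2)^R}\qquad
\frac{\Gamma,\varphi^R}{\Gamma,(\neg\varphi)^L}
$$

$$
\frac{\Gamma,\varphi_1^R\quad\Gamma,\varphi_2^R}{\Gamma,(\varphi_1\wedge\varphi_2)^R}\qquad
\frac{\Gamma,\varphi_1^L\quad\Gamma,\varphi_2^L}{\Gamma,(\varphi_1\vee\varphi_2)^L}\qquad
\frac{\Gamma,\varphi^L}{\Gamma,(\neg\varphi)^R}
$$

A cut has *rank 1* if one of its premises is an axiom. It has *rank 2* if one of its premises is the conclusion of a rank 1 cut. Call a proof *normal* if

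- **(i)** for every cut formula $\psi$, either $\psi^L$ or $\psi^R$ is a member of an axiom, and
- **(ii)** every cut has rank 1 or 2.

**Theorem 1** (the main theorem of [1]). *Every sequent provable from $A$ has a normal proof from $A$.*

## 2. Previous proofs and what is new

**Previous proofs.** For $A=\emptyset$, the theorem is due to Schulte Mönting [4]. Laurent [5] proved cut elimination for one-sided and focused versions of that axiom-free calculus.

Guilloud and Kunčak [1] treated arbitrary axioms by moving cuts upwards. Their argument has fourteen cases and subcases, with further ones left to symmetry. Three of them rearrange stacks of cuts to maintain (ii).

Guilloud and Pit-Claudel [2] formalized the axiom-free theorem. They found a case missing from [1], caused by implicit contraction. Their repair uses an induction on proof size nested inside an induction on the cut formula. Guilloud and Kunčak [3] then proved and formalized partial cut elimination with axioms and with monotone and antimonotone function symbols. To my knowledge, all existing proofs of the theorem with axioms proceed by such transformations of derivations.

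**Ideas used here.** The method is semantic cut elimination in the style of Maehara [6] and Okada [7], and Lemma 2 is a version of Okada's lemma. The method has been developed for residuated frames [8], for classical nonassociative Lambek calculus with assumptions [9], and for display calculi of lattice-based logics, including orthologic [10]. Interpreting orthologic by an orthogonality relation goes back to Goldblatt [11]. Turning axioms into rules is also a known device [12, 3]. The uniform notation for the connectives is Smullyan's [13].

**What is new.** The contribution is a direct proof of Theorem 1, including both (i) and (ii), by this method. We take "has a normal proof" itself as the orthogonality relation. The two difficulties of the earlier argument then reduce to single observations.

- Validating an axiom takes two cuts, one of rank 1 and one of rank 2. These are the only cuts we ever construct, so (i) and (ii) never have to be restored.
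- Implicit contraction is handled once, independently of the connectives: a context orthogonal to itself is orthogonal to everything.

There is no analysis of pairs of rules, no inversion lemma and no nested induction. We also do without the apparatus of the general semantic theory: the proof uses no auxiliary calculus, no ortholattice laws and no algebraic completeness theorem.

## 3. Proof of Theorem 1

If the empty sequent is an axiom, two weakenings prove any sequent without cuts. So assume that every axiom has the form $a,b$, possibly with $a=b$.

**Notation.** Let $\bar a$ be $a$ with its side reversed. Let $(c;c_1,c_2)$ range over the triples

$$
\big((\varphi\wedge\psi)^L;\ \varphi^L,\psi^L\big),\qquad
\big((\varphi\vee\psi)^R;\ \varphi^R,\psi^R\big),\qquad
\big((\neg\varphi)^L;\ \varphi^R,\varphi^R\big).
$$

Every compound annotated formula is either such a $c$ or such a $\bar c$. Ignoring a repeated premise for negation, the two rows of logical rules are

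$$
\frac{\Gamma,c_i}{\Gamma,c}\ (\alpha)\qquad\qquad
\frac{\Gamma,\bar c_1\quad\Gamma,\bar c_2}{\Gamma,\bar c}\ (\beta).
$$

**Orthogonality.** Let $W$ be the set of all contexts. Define a symmetric relation on $W$ by

$$\Gamma\perp\Delta\quad\iff\quad \Gamma,\Delta\ \text{ has a normal proof.}$$

Applying any rule other than Cut to normal proofs gives a normal proof. Moreover,

$$
\text{if } a,b \text{ is an axiom, }\ \Gamma\perp\bar a\ \text{ and }\ \Delta\perp\bar b,\ \text{ then }\ \Gamma\perp\Delta. \tag{1}
$$

Indeed, cut the axiom against $\Gamma,\bar a$ to get $\Gamma,b$. Then cut the result against $\bar b,\Delta$ to get $\Gamma,\Delta$. Both cuts are on formulas of the axiom, and they have ranks 1 and 2.

For $X,Y\subseteq W$, write $X\perp Y$ if every member of $X$ is orthogonal to every member of $Y$. Let $X^\perp$ be the set of contexts orthogonal to every member of $X$. Thus $X\perp Y$ means $X\subseteq Y^\perp$. The map $X\mapsto X^\perp$ reverses inclusions and $X\subseteq X^{\perp\perp}$, so $X^{\perp\perp\perp}=X^\perp$.

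**Interpretation.** We assign a set $[\Gamma]\subseteq W$ to each context. Put $[\emptyset]=W$. By recursion on formulas, with $p$ a variable, put

$$
[p^L]=\{p^R\}^\perp,\qquad [p^R]=[p^L]^\perp,\qquad
[c]=[c_1]\cap[c_2],\qquad [\bar c]=[c]^\perp .
$$

Since $X^\perp\cap Y^\perp=(X\cup Y)^\perp$, every $[a]$ has the form $X^\perp$ and therefore equals $[a]^{\perp\perp}$. Hence

$$[\bar a]=[a]^\perp\quad\text{for every annotated formula } a. \tag{2}$$

**Lemma 2.** *For every $a$ we have $a\in[a]$. Equivalently, by (2), $\Gamma\perp a$ for all $\Gamma\in[\bar a]$.*

*Proof.* Use induction on the underlying formula, treating both sides together.

- For a variable, $p^L\in\{p^R\}^\perp=[p^L]$ by Hyp, and $p^R\in\{p^R\}^{\perp\perp}=[p^R]$.
- If $\Gamma\in[\bar c_i]$, then $\Gamma\perp c_i$ by induction, so $\Gamma\perp c$ by $(\alpha)$. Thus $c\in[\bar c_i]^\perp=[c_i]$ for $i=1,2$, which gives $c\in[c]$.
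- If $\Gamma\in[c]=[c_1]\cap[c_2]$, then $\Gamma\perp\bar c_1$ and $\Gamma\perp\bar c_2$ by induction, so $\Gamma\perp\bar c$ by $(\beta)$. Thus $\bar c\in[c]^\perp=[\bar c]$. ∎

**Lemma 3.** *If $\Gamma,\Delta$ is provable, with arbitrary cuts, then $[\Gamma]\perp[\Delta]$.*

*Proof.* First, the conclusion does not depend on how the sequent is split into two contexts. Apart from order, the only ambiguity is between $a,\emptyset$ and $a,a$. Clearly $[a]\perp W$ implies $[a]\perp[a]$. Conversely, suppose $[a]\perp[a]$ and let $\Theta\in[a]$. Then the sequent $\Theta\cup\Theta=\Theta$ has a normal proof, so Weaken makes $\Theta$ orthogonal to every context.

Now use induction on the proof.

- **Hyp.** $[a]\perp[\bar a]$ by (2).
- **Weaken.** The premise gives $[\Gamma]\perp W$, and $[\Delta]\subseteq W$.
- **Cut.** By (2), the premises give $[\Gamma]\subseteq[\psi^L]$ and $[\Delta]\subseteq[\psi^R]$, and $[\psi^L]\perp[\psi^R]$.
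- **$(\alpha)$.** The premise gives $[\Gamma]\perp[c_i]$, and $[c]\subseteq[c_i]$.
- **$(\beta)$.** By (2), the premises give $[\Gamma]\subseteq[c_1]\cap[c_2]=[c]$, and $[c]\perp[\bar c]$.
- **Ax.** Let $a,b$ be an axiom, $\Theta\in[a]$ and $\Lambda\in[b]$. Lemma 2 gives $\Theta\perp\bar a$ and $\Lambda\perp\bar b$. So $\Theta\perp\Lambda$ by (1). ∎

**Conclusion.** Let $\Gamma,\Delta$ be provable. By Lemma 2 and $[\emptyset]=W$, we have $\Gamma\in[\Gamma]$ and $\Delta\in[\Delta]$. By Lemma 3, $\Gamma\perp\Delta$. That is, $\Gamma,\Delta$ has a normal proof. ∎

## 4. Consequences and extensions

Nothing in this section is needed for Theorem 1. It shows that the short proof also delivers what the longer ones were used for.

### Effectiveness

The argument uses neither excluded middle nor choice. Read $\Gamma\perp\Delta$ as the type of normal proofs of $\Gamma,\Delta$. Read $\Gamma\in X^\perp$ as the type of functions taking a context $\Delta$ and evidence for $\Delta\in X$ to such a proof. Lemmas 2 and 3 are then structurally recursive programs, and together they turn any proof into a normal one.

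### The subformula property and proof search

**Corollary 4** ([1]). *A sequent $S$ provable from $A$ has a proof containing only subformulas of $S$ and of the axioms. For finite $A$, provability is decidable in time $O(n^2(1+|A|))$ on a word RAM, where $n$ is the total size of $S$ and $A$.*

*Proof.* In a normal proof, each formula of a premise is a subformula of a formula of the conclusion, or else a formula of an axiom. This gives the first claim.

For the second we use Horn clauses, as in [3]. Number the distinct subformulas bottom-up, in time $O(n^2)$. They form $O(n^2)$ sequents. With cuts restricted as in (i), each sequent is the conclusion of $O(1+|A|)$ rule instances, each with at most two premises.

List these instances, and keep for each a count of its premises not yet derived. When a count is zero, mark the conclusion as derived. When a sequent is first marked, decrement the counts of the instances that use it. This takes time linear in the length of the list. By Theorem 1, $S$ is marked exactly when it is provable. ∎

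### Primitive constants

Suppose $0$ and $1$ are primitive, with initial sequents $\Gamma,0^L$ and $\Gamma,1^R$. Treat $0^R$ and $1^L$ as formulas $c$ with no components $c_i$. Then $(\alpha)$ has no instances, $(\beta)$ has no premises, and $[c]$ is the empty intersection $W=\emptyset^\perp$. The proof is unchanged.

### Function symbols

The proof also covers function symbols of the kind studied in [3]. Give each symbol $f$ a set $V_f$ of pairs $(j,s)$, where $j$ is an argument position and $s\in\{L,R\}$. A monotone position contributes $(j,L)$, an antimonotone one contributes $(j,R)$, and an invariant one contributes both. Add the rule

$$
\frac{\varphi_j^s,\ \overline{\psi_j^s}\quad\text{for all }(j,s)\in V_f}{f(\vec\varphi)^L,\ f(\vec\psi)^R}\ (F).
$$

**Proposition 5.** *Theorem 1 holds for the extended calculus.*

*Proof.* Extend the interpretation by

$$
G(\vec\varphi)=\{f(\vec\chi)^L:\ \chi_j^s\in[\varphi_j^s]\text{ for all }(j,s)\in V_f\},
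$$

$$
[f(\vec\varphi)^R]=G(\vec\varphi)^\perp,\qquad [f(\vec\varphi)^L]=G(\vec\varphi)^{\perp\perp}.
$$

Equation (2) still holds, and each lemma gains one case.

In Lemma 2, induction gives $f(\vec\varphi)^L\in G(\vec\varphi)\subseteq[f(\vec\varphi)^L]$. If $f(\vec\chi)^L\in G(\vec\varphi)$, induction also gives $\chi_j^s\perp\overline{\varphi_j^s}$ for all $(j,s)\in V_f$. So $f(\vec\chi)^L\perp f(\vec\varphi)^R$ by $(F)$. Hence $f(\vec\varphi)^R\in G(\vec\varphi)^\perp=[f(\vec\varphi)^R]$.

In Lemma 3, the premises of $(F)$ give $[\varphi_j^s]\subseteq[\psi_j^s]$ for all $(j,s)\in V_f$. So $G(\vec\varphi)\subseteq G(\vec\psi)$, and therefore $[f(\vec\varphi)^L]\subseteq[f(\vec\psi)^L]$. The latter set is orthogonal to $[f(\vec\psi)^R]$ by (2). ∎
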